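# A short proof of Bethe interpolation on locally tree-like graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the interpolation theorem of Dembo, Montanari and Sun, which bounds free energy increments of a factor model on locally tree-like graphs by increments of the Bethe functional on the limiting tree. We apply one consequence of Jensen's inequality to three partition functions: those of a star, an edge and the graph. On each realization of the tree this gives an exact formula in which the variation of the messages enters only as the divergence of a flow. Mass transport then removes that term. The proof needs weaker hypotheses than the original.

By a separate argument we show that under Gibbs uniqueness no regularity of the messages is required. This verifies the Bethe prediction for the independent set model up to the uniqueness threshold of an arbitrary limiting tree.

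## 1. Introduction

Fix a finite set $\mathscr X$ of *spins*. A *specification* consists of a symmetric function $\psi:\mathscr X^2\to[0,\infty)$ and a function $\bar\psi:\mathscr X\to(0,\infty)$. On a finite simple graph $G=(V,E)$ it defines the *factor model*

$$\nu_G(\underline\sigma)=\frac1{Z_G}\prod_{(ij)\in E}\psi(\sigma_i,\sigma_j)\prod_{i\in V}\bar\psi(\sigma_i),\qquad \underline\sigma\in\mathscr X^V. \tag{1.1}$$

All our specifications are *permissive*: some spin $\sigma^{\rm p}$ satisfies $\psi(\sigma,\sigma^{\rm p})>0$ for every $\sigma$. Given random graphs $G_n$ on the vertex set $[n]$, we are interested in the large-$n$ behavior of

$$\phi_n\equiv n^{-1}\,\mathbb E_n[\log Z_{G_n}]. \tag{1.2}$$

When $G_n$ looks locally like a tree, the cavity method predicts that in many regimes $\phi_n$ converges to an explicit functional of that tree, the Bethe free energy; see [10]. Dembo and Montanari [3] confirmed this for the ferromagnetic Ising model with a Galton–Watson limit. Dommers, Giardinà and van der Hofstad [7] extended the result to degrees of infinite variance. Both works compare the derivative of $\phi_n$ in a model parameter with that of the prediction, and then integrate.

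Dembo, Montanari and Sun carried this out for all permissive specifications and all limiting trees. Their interpolation theorem ([6], Theorem 1.15) is the main result of that paper, and the source of its results on the Ising, Potts and independent set models. It was later applied to two-spin systems on bipartite graphs [12] and to Potts models [5]. These applications concern regular trees, where there are finitely many messages and no questions of integrability. We know of no proof of the general theorem other than the original one.

The difficulty is that the Bethe free energy depends on the parameter through infinitely many random messages, which need not be differentiable. The proof in [6] cuts the parameter interval into cells, linearizes in the messages on each cell, and cancels the linear term by unimodularity. It must then control a Riemann sum with random evaluation points and an accumulated remainder. This requires the partial derivatives of the functional, their uniform continuity, and two dominated convergence arguments.

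In this paper we keep the idea of cancelling by unimodularity, which is due to [6], and dispense with the rest. We use only the fact that the Bethe functional is a combination of log-partition functions. The classical Gibbs–Bogoliubov inequality (a case of Jensen's inequality) then gives its increment over the whole interval *exactly*, tree by tree; see Proposition 2.2. There is no remainder, and no limit has to be exchanged with the expectation over the tree. For related facts on finite graphs, see [14] and [4] on the stationarity of the Bethe functional at fixed points, and [11] on the interpretation of message updates as divergences.

### 1.1. Local weak convergence and the Bethe prediction

All graphs are locally finite. We write $\partial v$ for the set of neighbors of $v$, $D_v\equiv|\partial v|$ for its degree, and $B_r(v)$ for the subgraph induced by the vertices within distance $r$ of $v$. The symbol $\cong$ means equality up to a positive normalizing factor, and $\langle\cdot\rangle_p$ is expectation under $p$.

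**Definition 1.1.** Let $I_n$ be a uniform vertex of $G_n$, and let $\mu$ be the law of a random rooted tree $(T,o)$. We write $G_n\to_{lwc}\mu$ if $B_r(I_n)$ converges in law to $B_r(o)$ for every $r$, and the degrees $D_{I_n}$ are uniformly integrable.

In this case $\sup_n\mathbb E_n[D_{I_n}]$ and $\mathbb E_\mu[D_o]$ are finite. Moreover $\mu$ is *unimodular* [1, 2], that is, it obeys the mass-transport principle

$$\mathbb E_\mu\sum_{x\in T}f(T,o,x)=\mathbb E_\mu\sum_{x\in T}f(T,x,o) \tag{1.3}$$

for every Borel function $f\ge0$ on isomorphism classes of doubly rooted trees.

*Messages* on a graph are probability vectors $h_{x\to y}$ on $\mathscr X$, one for each directed edge. With $(\psi h)(\sigma)\equiv\sum_{\sigma'}\psi(\sigma,\sigma')h(\sigma')$, the *Bethe recursion* reads

$$h_{x\to y}(\sigma)\cong\bar\psi(\sigma)\prod_{v\in\partial x\setminus y}(\psi h_{v\to x})(\sigma). \tag{1.4}$$

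The right-hand side is positive at $\sigma^{\rm p}$, so its normalization is a continuous function of the messages. A solution of (1.4) defines a *star law* at each vertex and an *edge law* at each edge:

$$\pi_x(\sigma_x,\underline\sigma_{\partial x})\equiv\frac1{z_x}\,\bar\psi(\sigma_x)\prod_{j\in\partial x}\psi(\sigma_x,\sigma_j)h_{j\to x}(\sigma_j),$$

$$\pi_{xy}(\sigma_x,\sigma_y)\equiv\frac1{z_{xy}}\,h_{x\to y}(\sigma_x)\psi(\sigma_x,\sigma_y)h_{y\to x}(\sigma_y),$$

where $z_x$ and $z_{xy}$ are the normalizing constants.

**Definition 1.2.** A *Bethe fixed point* for $\mu$ assigns a message $h_{x\to y}$ measurably to each isomorphism class $(T,x\to y)$, in such a way that $\mu$-a.s. (1.4) holds at all edges $j\to o$. Its *Bethe free energy* is

$$\Phi\equiv\mathbb E_\mu[\Phi_T],\qquad \Phi_T\equiv\log z_o-\frac12\sum_{j\in\partial o}\log z_{oj}. \tag{1.5}$$

The *Bethe prediction* is that $\phi_n\to\Phi$ for a suitable fixed point.

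### 1.2. Application to independent set

Before stating the general results we record a consequence. The independent set model at fugacity $\lambda>0$ has $\mathscr X=\{0,1\}$, $\psi(\sigma,\sigma')=\mathbf 1\{\sigma\sigma'=0\}$ and $\bar\psi(\sigma)=\lambda^\sigma$. For any specification, we say that *uniqueness holds* if $\mu$-a.s. the tree $T$ carries exactly one Gibbs measure (see [8]).

**Theorem 1.3.** *Let $G_n\to_{lwc}\mu$. If uniqueness holds for the independent set model at every fugacity in $(0,\lambda]$, then $\phi_n(\lambda)\to\Phi(\lambda)$, where $\Phi(\lambda)$ is evaluated at the unique Bethe fixed point.*

Theorem 1.12 of [6] reaches this conclusion under an additional bound on the total variation of the messages in $\lambda$. That bound is checked there for regular trees and under a condition on the branching number.

### 1.3. Results for general factor models

Let the specification depend on a parameter $t\in[t_0,t_1]$, which we often suppress. A dot denotes $\partial_t$, and $\Delta f\equiv f(t_1)-f(t_0)$. Put $\xi\equiv\log\psi$ and $\bar\xi\equiv\log\bar\psi$.

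**(H1)** The support $S$ of $\psi$ does not depend on $t$. The functions $\bar\xi(\sigma)$, and $\xi(\sigma,\sigma')$ for $(\sigma,\sigma')\in S$, are continuously differentiable in $t$.

Let $C$ bound the absolute values of these functions and of their derivatives. Pairs outside $S$ have probability zero throughout, and are omitted from expectations.

#### 1.3.1. Bethe interpolation

Suppose that for each $t$ we are given a Bethe fixed point $h^t$. Define the local observable

$$A_v\equiv\dot{\bar\xi}(\sigma_v)+\frac12\sum_{j\in\partial v}\dot\xi(\sigma_v,\sigma_j),$$

and its averages on the graph and on the tree,

$$a_n(t)\equiv\mathbb E_n\big[\langle A_{I_n}\rangle_{\nu_{G_n}}\big],\qquad a_T(t)\equiv\langle A_o\rangle_{\pi_o},\qquad a(t)\equiv\mathbb E_\mu[a_T(t)].$$

The further hypotheses of [6] are the following.

**(H2)** If $\psi$ has a zero entry, then $\mathbb E_\mu[e^{cD_o}]<\infty$ for all $c$.

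**(H3)** Almost surely, the maps $t\mapsto h^t_{j\to o}$ are continuous, with total variation bounded by a deterministic constant.

We replace both by one first-moment condition. Let $V_{x\to y}$ be the total variation of $t\mapsto h^t_{x\to y}$ in the $\ell^1$ norm, and let $K_{xy}\equiv\sup_t 1/z^t_{xy}$.

**(H\*)** Almost surely, the maps $t\mapsto h^t_{j\to o}$ are continuous, and
$$\mathbb E_\mu\sum_{j\in\partial o}(1+V_{j\to o})K_{oj}<\infty .$$

**Theorem 1.4.** *Let $G_n\to_{lwc}\mu$, and assume (H1) and (H\*). Then $\Phi(t)$ is finite and*

$$\Delta\Phi=\int_{t_0}^{t_1}a(t)\,dt. \tag{1.6}$$

*If $\limsup_n a_n(t)\le a(t)$ on $[t_0,t_1]$, then $\limsup_n\Delta\phi_n\le\Delta\Phi$. If $\liminf_n a_n(t)\ge a(t)$ on $[t_0,t_1]$, then $\liminf_n\Delta\phi_n\ge\Delta\Phi$.*

**Remark 1.5.** Conditions (H2) and (H3) imply (H\*). Under (H3) we need only $\mathbb E_\mu\sum_jK_{oj}<\infty$, and by continuity the supremum in $K_{oj}$ may be restricted to rational $t$. If $\psi>0$, then $K_{oj}\le e^C$. In general, keeping only the terms with $\sigma_x=\sigma^{\rm p}$ and then using (1.4) gives

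$$z_{xy}\ge e^{-C}h_{x\to y}(\sigma^{\rm p})\ge|\mathscr X|^{-1}e^{-C(2D_x+1)}, \tag{1.7}$$

so (H2) suffices. By the first inequality, so does the relaxation of (H2) in [6], Section 2.2, which asks that $\mathbb E_\mu\sum_j\sup_t1/h^t_{j\to o}(\sigma^{\rm p})<\infty$.

Theorem 1.4 therefore contains Theorem 1.15 of [6], including this relaxed form. Part (a) of that theorem is the case $t=\beta$, where only $\psi$ varies, and part (b) is the case $t=B$, where only $\bar\psi$ varies. The Ising and Potts results of [6] follow by the correlation inequality arguments given there, which we do not repeat.

#### 1.3.2. Uniqueness regimes

Under uniqueness, the comparison of $a_n$ with $a$ is automatic. Theorem 1.16 of [6] concludes that $\Delta\phi_n\to\Delta\Phi$, assuming (H2) and (H3). We recover this from Theorem 1.4, and then show that (H3) can be deleted.

**Theorem 1.6.** *Let $G_n\to_{lwc}\mu$, assume (H1), and suppose that uniqueness holds at each $t\in[t_0,t_1]$. Then for each $t$ there is exactly one Bethe fixed point, up to null sets. If $\mathbb E_\mu\sum_{j\in\partial o}|\log z_{oj}|<\infty$ at $t_0$ and $t_1$, as is the case under (H2), then $\lim_n\Delta\phi_n=\Delta\Phi$.*

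### Outline of the paper

- Section 2 is the complete proof of Theorem 1.4. It uses no result of [6] and nothing from Section 3.
- Section 3 treats uniqueness regimes. Section 3.1 deduces Theorem 1.16 of [6]. Section 3.2 proves Theorem 1.6, and Section 3.3 proves Theorem 1.3.

## 2. Bethe interpolation for general factor models

### 2.1. Preliminaries

Let $\Omega$ be a finite set carrying weights $w_t(\omega)>0$, each continuous and of bounded variation in $t$. The same regularity then holds for $\log w_t(\omega)$. Put $Z_t\equiv\sum_\omega w_t(\omega)$ and $p_t\equiv w_t/Z_t$.

**Lemma 2.1.** *With integrals in the Riemann–Stieltjes sense,*

$$\Delta\log Z=\int_{t_0}^{t_1}\langle d\log w_t\rangle_{p_t}\equiv\sum_{\omega\in\Omega}\int_{t_0}^{t_1}p_t(\omega)\,d\log w_t(\omega).$$

*Proof.* Apply Jensen's inequality to $Z_t/Z_s=\langle w_t/w_s\rangle_{p_s}$, and again with $s$ and $t$ exchanged:

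$$\langle\log w_t-\log w_s\rangle_{p_s}\le\log Z_t-\log Z_s\le\langle\log w_t-\log w_s\rangle_{p_t}.$$

Sum over consecutive points $s<t$ of a partition of $[t_0,t_1]$. The middle terms add up to $\Delta\log Z$. The outer terms give the left and right Riemann–Stieltjes sums of the stated integral. Both converge to it as the mesh tends to zero, since $p_t$ is continuous and $\log w_t$ has bounded variation. ∎

When $w_t$ is a product of such factors, the integral splits into one term per factor. Each term involves only the marginal law of the spins in that factor.

We also need two immediate properties of any solution of (1.4).

- *All its entries are positive.* Indeed $h_{v\to x}(\sigma^{\rm p})>0$ on every edge, so $\psi h_{v\to x}>0$, and hence $h_{x\to y}>0$.
- *The marginal of $\pi_x$ on $(\sigma_x,\sigma_y)$ is $\pi_{xy}$, for every $y\in\partial x$.* Summing out the other leaves of the star produces the right-hand side of (1.4).

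### 2.2. Bethe interpolation

**Proposition 2.2.** *Assume (H1). On a fixed rooted tree $T$, let $h^t$ solve (1.4) for every $t$, with each message continuous and of bounded variation in $t$. Define*

$$W_{x\to y}\equiv\int_{t_0}^{t_1}\big\langle d\log h^t_{x\to y}(\sigma_x)\big\rangle_{\pi^t_{xy}}.$$

*Then $|W_{x\to y}|\le e^CV_{x\to y}K_{xy}$, and*

$$\Delta\Phi_T=\int_{t_0}^{t_1}a_T(t)\,dt+\frac12\sum_{j\in\partial o}\big(W_{j\to o}-W_{o\to j}\big). \tag{2.1}$$

*Proof.* Apply Lemma 2.1 to the star at $o$ and to each edge $(oj)$. In each case $\Omega$ is the set of configurations of positive weight, which does not depend on $t$ because the messages are positive. Since $\pi_{oj}$ is a marginal of $\pi_o$, we obtain

$$\Delta\log z_o=\int\langle\dot{\bar\xi}(\sigma_o)\rangle_{\pi_o}\,dt+\sum_{j\in\partial o}\Big\{\int\langle\dot\xi(\sigma_o,\sigma_j)\rangle_{\pi_o}\,dt+W_{j\to o}\Big\},$$

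$$\Delta\log z_{oj}=\int\langle\dot\xi(\sigma_o,\sigma_j)\rangle_{\pi_o}\,dt+W_{j\to o}+W_{o\to j}.$$

Substituting into (1.5) gives (2.1).

For the bound, note that under $\pi_{xy}$ the spin $\sigma_x$ has law $h_{x\to y}\cdot(\psi h_{y\to x})/z_{xy}$. Since $d\log h=dh/h$ for positive continuous functions of bounded variation,

$$W_{x\to y}=\sum_\sigma\int\frac{(\psi h_{y\to x})(\sigma)}{z_{xy}}\,dh_{x\to y}(\sigma).$$

The integrand is at most $e^CK_{xy}$. ∎

*Proof of Theorem 1.4.* First we check that Proposition 2.2 applies. A property which a.s. holds at all edges $j\to o$ a.s. holds at every directed edge of $T$: in (1.3), let $f(T,x,y)$ indicate that it fails at some edge pointing into $x$. Hence, for $\mu$-a.e. $T$, all messages are continuous and of bounded variation, and (1.4) holds at all rational $t$. By continuity it then holds at all $t$.

The random variable $\Phi_T$ is integrable by (H\*), because

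$$|\log z_o|\le C(1+D_o)+\log|\mathscr X|,\qquad|\log z_{oj}|\le C+K_{oj}.$$

As a limit of Riemann–Stieltjes sums, $W_{x\to y}$ is a measurable function of $(T,x\to y)$. By Proposition 2.2 and (H\*), $\mathbb E_\mu\sum_j|W_{j\to o}|<\infty$. Applying (1.3) to the positive and negative parts of $W$ shows that the last term of (2.1) is integrable with mean zero. Since $|a_T|\le C(1+D_o)$, taking expectations in (2.1) and using Fubini's theorem gives (1.6).

Finally, apply Lemma 2.1 to the configurations of positive weight in (1.1). The logarithm of the weight has derivative $\sum_vA_v$, so averaging over $G_n$ yields

$$\Delta\phi_n=\int_{t_0}^{t_1}a_n(t)\,dt,\qquad|a_n|\le C\big(1+\sup_m\mathbb E_m[D_{I_m}]\big). \tag{2.2}$$

Both inequalities of the theorem now follow from (1.6), (2.2) and Fatou's lemma. ∎

## 3. Uniqueness regimes

Theorem 1.6 is proved by comparing $\phi_n$ with the maximum of the Bethe functional of the finite graph $G_n$. This maximum is Lipschitz in $t$, however irregular the messages may be. The link between Gibbs uniqueness and belief propagation on finite graphs goes back to Tatikonda and Jordan [13]. A comparison of $\log Z_G$ with the finite-graph Bethe functional, at high temperature and by different methods, appears in [9].

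### 3.1. First consequences

Fix $t$. For a vertex $v$ of a graph $G$ and $r\ge1$, consider the factor models on $B_r(v)$ obtained by fixing the spins at distance $r+1$ from $v$. Permissiveness makes each of them well defined. Let $\mathcal P_r(G,v)$ be the convex hull of their marginals on $\{v\}\cup\partial v$. This set is determined by $B_{r+1}(v)$ and has three properties.

1. It contains the marginal of every Gibbs measure on $G$, in particular that of $\nu_G$ when $G$ is finite.
2. If $B_{r+1}(v)$ is a tree, it contains the star law $\pi_v$ of every solution of (1.4) on $G$. To see this, weight each spin at distance $r+1$ by the message to its parent, and sum out levels $r+1,\dots,2$ using (1.4).
3. If $T$ has a unique Gibbs measure $\nu_T$, then $\mathcal P_r(T,v)$ shrinks to the marginal of $\nu_T$ as $r\to\infty$. This holds by compactness, since every subsequential limit of the finite-volume measures is a Gibbs measure.

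**Lemma 3.1.** *Let $G_n\to_{lwc}\mu$, and suppose that uniqueness holds at $t$.*

*(a) There is exactly one Bethe fixed point, and its star law $\pi_o$ is a marginal of $\nu_T$.*

*(b) Let $g(p)$ be defined for laws $p$ on the spins of a star with any number $D$ of leaves. Suppose that $g$ is continuous, symmetric in the leaves, and bounded by $C'(1+D)$ in absolute value. For each graph $G$ on $[n]$, let $(p_v)$ be either the star marginals of $\nu_G$ or the star laws of some solution of (1.4) on $G$. Then $\mathbb E_n[g(p_{I_n})]\to\mathbb E_\mu[g(\pi_o)]$.*

*Proof.* (a) On any tree, (1.4) has a solution by the Schauder–Tychonoff theorem. When the Gibbs measure is unique, properties 2 and 3 show that the star laws of any solution are marginals of $\nu_T$. Hence

$$h_{x\to y}(\sigma)\cong\nu_T(\sigma_x=\sigma,\ \sigma_y=\sigma^{\rm p})\,/\,\psi(\sigma,\sigma^{\rm p}).$$

The solution is therefore unique, and is a measurable function of $(T,x\to y)$.

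(b) If $B_{r+1}(v)$ is a tree, let $g_r(v)$ be the maximum of $g$ on $\mathcal P_r(G,v)$. Otherwise let $g_r(v)\equiv C'(1+D_v)$. Then $g(p_v)\le g_r(v)$ by properties 1 and 2. Local convergence and uniform integrability give

$$\limsup_n\mathbb E_n[g(p_{I_n})]\le\mathbb E_\mu[g_r(o)].$$

By property 3 and dominated convergence, the right-hand side tends to $\mathbb E_\mu[g(\pi_o)]$ as $r\to\infty$. The same argument applies to $-g$. ∎

Taking $g(p)=\langle A_v\rangle_p$ shows that $a_n(t)\to a(t)$ whenever uniqueness holds. Together with Theorem 1.4, this already proves Theorem 1.16 of [6].

### 3.2. Optimization over the local polytope

Let $G$ be finite. Its *local polytope* consists of the families $b=(b_v,b_{vj})$ in which each $b_v$ is a law on $\mathscr X$, and each edge carries a law $b_{vj}$ on $S$ with marginals $b_v$ and $b_j$. With $H$ the Shannon entropy, put

$$f_v\equiv\langle\bar\xi\rangle_{b_v}+(1-D_v)H(b_v)+\frac12\sum_{j\in\partial v}\big\{\langle\xi\rangle_{b_{vj}}+H(b_{vj})\big\},\qquad F_G(t,b)\equiv\sum_vf_v. \tag{3.1}$$

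The next lemma is due to Yedidia, Freeman and Weiss [14] when $\psi>0$. Section 3 of [6] proves a permissive version on unimodular trees. We include the finite-graph argument, which follows the same lines.

**Lemma 3.2.** *Every maximizer $b$ of $F_G(t,\cdot)$ consists of the marginals of the star laws of a solution of (1.4) on $G$.*

*Proof.* For $u$ in the local polytope, as $\eta\downarrow0$,

$$F_G\big(t,(1-\eta)b+\eta u\big)-F_G(t,b)=c(u)\,\eta\log(1/\eta)+O(\eta),$$

where

$$c(u)\equiv\sum_v(1-D_v)\,u_v(\{b_v=0\})+\sum_{e\in E}u_e(\{b_e=0\}).$$

Maximality forces $c(u)\le0$. This rules out the following cases in turn.

- If $b_v(\sigma^{\rm p})=0$, take $u_v=\delta_{\sigma^{\rm p}}$, $u_{vj}=\delta_{\sigma^{\rm p}}\otimes b_j$ for $j\in\partial v$, and $u=b$ elsewhere. Then $c(u)=1$.
- If $b_v(\sigma)=0$, let $u$ be the point mass with $\sigma$ at $v$ and $\sigma^{\rm p}$ elsewhere. Then $c(u)\ge1$.
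- If $b_e(\sigma,\sigma')=0$ with $(\sigma,\sigma')\in S$, let $u$ be the point mass with $(\sigma,\sigma')$ on $e$ and $\sigma^{\rm p}$ elsewhere. Then $c(u)\ge1$.

Thus all coordinates of $b$ are positive, and we may use Lagrange multipliers. Write $\log h_{x\to y}(\sigma)$, up to an additive constant, for the multiplier of the constraint $\sum_{\sigma'}b_{xy}(\sigma,\sigma')=b_x(\sigma)$. The stationarity equations are

$$b_{xy}(\sigma,\sigma')\cong h_{x\to y}(\sigma)\psi(\sigma,\sigma')h_{y\to x}(\sigma'),\qquad\bar\psi\,b_x^{D_x-1}\cong\prod_{y\in\partial x}h_{x\to y}.$$

The first gives $b_x\cong h_{x\to y}\cdot(\psi h_{y\to x})$ for each $y\in\partial x$. Multiplying over $y$ and using the second gives $b_x\cong\bar\psi\prod_y(\psi h_{y\to x})$. Comparing these two expressions for $b_x$ yields (1.4). ∎

*Proof of Theorem 1.6.* Existence and uniqueness of the fixed point is Lemma 3.1(a). Let

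$$M_G(t)\equiv\max_bF_G(t,b),\qquad m_n(t)\equiv n^{-1}\mathbb E_n[M_{G_n}(t)].$$

Since $|\partial_tF_G|\le C(|V|+|E|)$, each $M_G$ is Lipschitz, and the $m_n$ are Lipschitz uniformly in $n$. There are countably many finite graphs, so for a.e. $t\in(t_0,t_1)$ all the $M_G$ are differentiable at $t$.

Fix such a $t$ and a maximizer $b$ at $t$. The function $M_G(\cdot)-F_G(\cdot,b)$ is nonnegative and vanishes at $t$. Hence, with $\pi_v$ the star laws provided by Lemma 3.2,

$$\dot M_G(t)=\partial_tF_G(t,b)=\sum_v\langle A_v\rangle_{\pi_v}.$$

By Lemma 3.1(b), both $\dot m_n(t)$ and $a_n(t)$ converge to $a(t)$. Bounded convergence and (2.2) now give $\Delta\phi_n-\Delta m_n\to0$.

It remains to show that $m_n(t)\to\Phi(t)$ for $t\in\{t_0,t_1\}$. By Lemma 3.2 and Lemma 3.1(b) we have $m_n(t)\to\mathbb E_\mu[f_o]$, where $f_o$ is (3.1) evaluated at the marginals of $\pi_o$.

To identify this limit, apply the identity $\log Z=\langle\log w\rangle_p+H(p)$ to the star at $o$ and to each edge $(oj)$. Put $U_{x\to y}\equiv\langle\log h_{x\to y}(\sigma_x)\rangle_{\pi_{xy}}$. Then

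$$\log z_o=\langle\bar\xi(\sigma_o)\rangle_{\pi_o}+\sum_{j\in\partial o}\big\{\langle\xi\rangle_{\pi_{oj}}+U_{j\to o}\big\}+H(\pi_o),$$

$$\log z_{oj}=\langle\xi\rangle_{\pi_{oj}}+U_{j\to o}+U_{o\to j}+H(\pi_{oj}).$$

The leaves of the star are independent given $\sigma_o$, so $H(\pi_o)=\sum_jH(\pi_{oj})+(1-D_o)H(b_o)$, with $b_o$ the law of $\sigma_o$. Therefore

$$\Phi_T=f_o+\frac12\sum_{j\in\partial o}\big(U_{j\to o}-U_{o\to j}\big).$$

The terms $U_{j\to o}$ and $U_{o\to j}$ are nonpositive, and their sum is $\log z_{oj}+O(1)$. By hypothesis $\sum_j|U_{j\to o}|$ is thus integrable, and (1.3) gives $\mathbb E_\mu[f_o]=\Phi$. ∎

### 3.3. Application to independent set

*Proof of Theorem 1.3.* Condition (H1) holds with $t=\log\lambda$, and we take $\sigma^{\rm p}=0$. At fugacity $\lambda'$, the recursion (1.4) gives $h_{x\to y}(0)\ge1/(1+\lambda')$. Consequently

$$1\le z_o\le1+\lambda',\qquad(1+\lambda')^{-1}\le z_{oj}\le1.$$

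Theorem 1.6 therefore applies on $[\log\lambda',\log\lambda]$ for every $\lambda'\in(0,\lambda)$.

These bounds and $1\le Z_{G_n}\le(1+\lambda')^n$ place both $\Phi(\lambda')$ and $\phi_n(\lambda')$ in the interval $[0,c\log(1+\lambda')]$, where $c=1+\frac12\mathbb E_\mu[D_o]$. Hence

$$\limsup_n|\phi_n(\lambda)-\Phi(\lambda)|\le c\log(1+\lambda').$$

Letting $\lambda'\downarrow0$ completes the proof. ∎
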